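# Linear Convergence and Qubit Complexity of Quadratic Continuous Quantum Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum annealers return bit strings, so continuous problems must reach them through an encoding. Quadratic Continuous Quantum Optimization (QCQO), due to Mücke, Gerlach and Piatkowski, lets an $n$-qubit QUBO select the best subset sum of $n$ Gaussian vectors as the next step. Its existing error bound does not imply convergence. We determine the progress of one iteration, up to a constant factor in $n$, for every convex quadratic and every starting point. Matching an exact proximal step with parameter $\gamma$ takes on the order of $\ln\det(I+A/\gamma)$ qubits, where $A$ is the matrix of the quadratic. This yields linear convergence at a rate on which a few large eigenvalues have only a logarithmic qubit cost. With many qubits, the loss in dimension $d$ contracts by $2^{-(2-o(1))n/d}$ per iteration, and this exponent is optimal. We also give a step size rule that converges linearly for every $n\ge1$, even with an imperfect solver.

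**Index Terms:** Quantum Annealing, QUBO, Linear Convergence, Random Subset Sum, Linear Regression.

## I. Introduction

Quantum Annealing (QA) [1] is a form of quantum computing that targets a single combinatorial problem.

**Definition 1 (QUBO).** For $Q\in\mathbb R^{n\times n}$, *Quadratic Unconstrained Binary Optimization* asks for a minimizer of the energy $E_Q(z)=z^\top Qz$ over $z\in\{0,1\}^n$.

Problems in $d$ real variables are usually brought into this form by spending several qubits on each coordinate [2], possibly moving and shrinking the resulting grid between annealer calls [3], [4]. Mücke, Gerlach and Piatkowski [5] proposed QCQO, in which each qubit switches one random direction on or off, so that $n$ is independent of $d$. They bound the error after $t$ iterations by an $O(1/t)$ term plus an average of residuals, which measure how far the selected steps are from gradient steps. The residuals are left unbounded. It thus remained open whether QCQO converges and what an additional qubit is worth.

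More is known about related classical methods. Let $\mu$ be the smallest positive eigenvalue of the matrix $A$ of the quadratic. Random pursuit [6] and the (1+1) evolution strategy [7] remove a fraction of order $\mu/\operatorname{tr}A$ of the loss per step. Dereziński and Rebrova [8] prove faster, spectrum-dependent rates for exact minimization over $n$ Gaussian directions. Their analysis rests on projections and needs real coefficients.

For binary coefficients, Becchetti et al. [9] extend a theorem of Lueker [10] and show that subset sums of $O(d^3\log\frac1\varepsilon\log\frac d\varepsilon)$ Gaussian vectors approximate all of $[-1,1]^d$ to accuracy $\varepsilon$. Turner et al. [11] determine how close signed sums come to the origin when $d=o(n)$. Harbuzova et al. [12] study Gaussian codebooks under a matrix-weighted error. Their codewords are independent, whereas the $2^n$ candidates of QCQO are strongly correlated.

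In this article we give a convergence theory for QCQO, based on the quantity $C(\gamma)=\frac12\ln\det(I+A/\gamma)$.

Firstly, $100\,C(\gamma)$ qubits suffice for one iteration to match an exact proximal step with parameter $\gamma$. With at most $C(\gamma)$ qubits this is exponentially unlikely at every step size.

Secondly, QCQO converges linearly with factor $\gamma/(\gamma+\mu)$. Up to constants, this is at least $n$ times the trace rate of [6], [7], until a constant fraction of the loss is removed per step. For polynomially decaying spectra, one bit per direction attains the order that [8] proves for one real number per direction.

Thirdly, with many qubits QCQO meets a counting lower bound, including its leading constant. As a by-product, the bound of [9] improves to $O(d\log\frac{2d}\varepsilon)$.

Lastly, the step size rule of [5] almost surely freezes away from the optimum. We replace it with one that provably converges.

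Our main tool is Neeman's noise stability inequality [13], which we use to reduce the correlated subset sums to a one-dimensional problem.

Section II recalls the algorithm and shows which sets its steps can reach. Section III derives upper and lower bounds on the rate, and Section IV evaluates them for regression. Section V treats step sizes and imperfect solvers, and Section VI concludes.

## II. Quadratic Continuous Quantum Optimization

Let $\mathcal L(w)=w^\top Aw+a^\top w$ on $\mathbb R^d$, with $A\neq0$ symmetric. We assume that $\mathcal L$ has a minimizer, which forces $A\succeq0$. In every other case $\mathcal L$ is unbounded below. The eigenvalues of $A$ are $\lambda_1\ge\dots\ge\lambda_d$. We write $\|\cdot\|$ for the Euclidean norm and $\|x\|_A^2=x^\top Ax$. If $e$ is the difference between $w$ and the nearest minimizer, the excess loss is

$$f(w):=\mathcal L(w)-\min\mathcal L=\|e\|_A^2\ge\mu\|e\|^2. \tag{1}$$

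For $R\in\mathbb R^{n\times d}$, the QUBO of [5] has the matrix

$$Q(w,R)=RAR^\top+\operatorname{diag}[R(2Aw+a)],$$

so that $E_Q(z)=f(w+R^\top z)-f(w)$. Since $z=0$ is feasible, Algorithm 1 never increases the loss.

**Algorithm 1** (QCQO [5] with Gaussian rows). Given $w_0$, repeat for $t=0,1,\dots$:

1. Choose $\sigma_t>0$ and draw the rows of $R_t$ independently from $\mathcal N(0,\sigma_t^2I)$.
2. Find a minimizer $z_t$ of the QUBO $Q(w_t,R_t)$.
3. Set $w_{t+1}=w_t+R_t^\top z_t$.

### A. Sampling the Matrix $R$

In [5] the step is described by averaging over uniformly random $z$. The solver, however, chooses $z$ after seeing $R$. We therefore ask whether $R$ *hits* a given set $T\subseteq\mathbb R^d$, meaning that $R^\top z\in T$ for some $z\in\{0,1\}^n$.

Throughout, the rows of $R$ are independent $\mathcal N(0,\sigma^2I)$ vectors, and $\varphi,\Phi$ are the standard normal density and distribution function. We use the following known result.

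**Neeman's inequality** [13, Thm. 1.4]. *Let $X_1,\dots,X_m$ be jointly Gaussian, each standard normal in $\mathbb R^d$, with $\mathbb E X_iX_j^\top=m_{ij}I$ and all $m_{ij}\ge0$. Let $T_1,\dots,T_m$ be measurable sets, and let $H_1,\dots,H_m$ be half-spaces with a common normal vector and the same Gaussian measures as the $T_i$. Then $\Pr(X_i\in T_i\ \forall i)\le\Pr(X_i\in H_i\ \forall i)$.*

The matrix $(m_{ij})$ may be singular.

**Theorem 1.** *Let $k=\lceil n/3\rceil$, and let $W_n$ be $k^{-1/2}$ times the sum of the $k$ largest among $n$ independent standard normal variables. If a Borel set $T$ has mass at least $\Phi(-h)$ under $\mathcal N(0,k\sigma^2I)$, then*

$$\Pr(R\text{ hits }T)\ge\Pr(W_n\ge h).$$

*For $h\le\omega_n:=0.614\sqrt n\,\frac{n-1}{n+1}$, the right side is at least $1-e^{-(\omega_n-h)^2/2}$.*

*Proof.* By monotonicity we may assume that the mass equals $\Phi(-h)$. For each $z$ with exactly $k$ ones, let $X_z=R^\top z/(\sigma\sqrt k)$. These vectors are standard normal, and $\mathbb EX_zX_{z'}^\top=(z^\top z'/k)I$ with $z^\top z'\ge0$. The complement of $T/(\sigma\sqrt k)$ has the same Gaussian measure as $\{x:x_1\le h\}$. Neeman's inequality gives

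$$\Pr(R\text{ misses }T)\le\Pr\Big(\max_z (X_z)_1\le h\Big)=\Pr(W_n\le h).$$

As a maximum of unit linear forms, $W_n$ is a 1-Lipschitz function of $n$ standard normal variables $\xi_1,\dots,\xi_n$. By Gaussian concentration it remains to show $\mathbb EW_n\ge\omega_n$. This is trivial for $n=1$.

For $n\ge2$, let $Y$ be the $k$-th largest of $\xi_2,\dots,\xi_n$. By symmetry,

$$\sqrt k\,\mathbb EW_n=n\,\mathbb E[\xi_1\mathbf 1\{\xi_1>Y\}]=n\,\mathbb E\varphi(Y).$$

Comparing the Gaussian measures of a square and its inscribed disc gives $(2\Phi(y)-1)^2\ge1-e^{-y^2/2}$. Equivalently, $\varphi(y)\ge\sqrt{8/\pi}\,\Phi(y)\Phi(-y)$. The variable $\Phi(-Y)$ has the $\mathrm{Beta}(k,n-k)$ distribution, so $\mathbb E[\Phi(Y)\Phi(-Y)]=\frac{k(n-k)}{n(n+1)}$. With $k\ge n/3$ and $n-k\ge2(n-1)/3$ we obtain

$$\mathbb EW_n\ge\sqrt{\frac8\pi}\,\frac{\sqrt k\,(n-k)}{n+1}\ge\sqrt{\frac{32n}{27\pi}}\,\frac{n-1}{n+1}\ge\omega_n.\qquad\blacksquare$$

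Taking $h=\sqrt n/2$ shows that every set of mass at least $e^{-n/8}$ is hit with probability $1-e^{-\Omega(n)}$, whatever its shape and dimension.

When $n\gg d$ and the set lies near the origin, almost a full bit can be extracted from each qubit. As in [10], we track the volume of the reachable targets. Theorem 1 then turns a crude volume estimate into a statement that holds with high probability.

**Theorem 2.** *For each $\eta\in(0,1)$ there are $K,c>0$ such that the following holds whenever $n\ge Kd$. If a Borel set $T$ lies in the centered ball of radius $\sigma\sqrt{nd}$ and*

$$\operatorname{vol}T\ge(\sigma^2n)^{d/2}\,2^{-(1-\eta)n},$$

*then $R$ hits $T$ with probability at least $1-e^{-cn}$.*

*Proof.* Rescale so that $\sigma=1$, and shrink $T$ until its volume is $V=n^{d/2}2^{-(1-\eta)n}$. Put $\vartheta=\eta/100$, and fix $\zeta\in(0,\frac12)$ with binary entropy at most $\eta/2$ bits. We take $K$ sufficiently large in terms of $\eta$.

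Reserve $m=\lfloor\eta n/2\rfloor\ge\eta n/3$ rows. Let $S_z$ denote the $N=2^{n-m}$ subset sums of the other rows, and note that $NV\ge n^{d/2}2^{\eta n/2}$. Consider

$$J=\sum_{z,z'}\operatorname{vol}\big((T-S_z)\cap(T-S_{z'})\big).$$

Each $z$ has at most $2^{\eta n/2}$ strings $z'$ within Hamming distance $\zeta n$, and each such term is at most $V$. At distance $j>\zeta n$, the difference $S_z-S_{z'}\sim\mathcal N(0,jI)$ has density at most $(\zeta n)^{-d/2}$, so the expected term is at most $V^2(\zeta n)^{-d/2}$. Hence

$$\mathbb EJ\le NV2^{\eta n/2}+(NV)^2(\zeta n)^{-d/2}\le2(NV)^2(\zeta n)^{-d/2}.$$

Call $z$ *short* if $\|S_z\|\le\vartheta n$. A given $z$ fails to be short with probability at most $\Pr(\chi_d^2>\vartheta^2n)\le2^{d/2}e^{-\vartheta^2n/4}$. By Markov's inequality, outside an event of probability at most $2^{1+d/2}e^{-\vartheta^2n/4}+e^{-\vartheta^2n}$, at least half of all $z$ are short and $J\le e^{\vartheta^2n}\,\mathbb EJ$.

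Fix such an outcome and let $U=\bigcup_{z\text{ short}}(T-S_z)$. The Cauchy–Schwarz inequality, applied to the sum of the indicators of these sets, gives

$$\operatorname{vol}U\ge\frac{(NV/2)^2}{J}\ge\frac18(\zeta n)^{d/2}e^{-\vartheta^2n}.$$

For $K\ge\vartheta^{-2}$, the set $U$ lies in the centered ball of radius $2\vartheta n$. Let $k'=\lceil m/3\rceil$, so that $\eta n/9\le k'\le n$. The mass of $U$ under $\mathcal N(0,k'I)$ is at least

$$\frac18\Big(\frac{\zeta}{2\pi}\Big)^{d/2}e^{-3\vartheta^2n^2/k'}\ge\frac18\Big(\frac{\zeta}{2\pi}\Big)^{d/2}e^{-0.0081m}\ge e^{-m/100}.$$

The reserved rows are independent of $U$. By Theorem 1 with $h=\sqrt{m/50}$, they hit $U$ except with probability $e^{-m/10}$, and then $R$ hits $T$. For large $K$, the failure probabilities sum to at most $e^{-cn}$ with $c=c(\eta)>0$. $\blacksquare$

As a first use, let $\varepsilon\in(0,1)$ and cover $[-1,1]^d$ by at most $(3/\varepsilon)^d$ cubes of side $\varepsilon$. Apply Theorem 2 to each cube with $\sigma=1$ and $\eta=\frac12$, and take a union bound. It follows that $n=O(d\log\frac{2d}\varepsilon)$ standard Gaussian vectors suffice for every point of $[-1,1]^d$ to lie within maximum-norm distance $\varepsilon$ of a subset sum, with probability $1-e^{-\Omega(n)}$. This saves a factor $d^2\log\frac1\varepsilon$ over [9].

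## III. Theoretical Analysis

We measure progress against the exact proximal step with parameter $\gamma>0$, whose value is the Moreau envelope. In an eigenbasis of $A$,

$$M_\gamma(w):=\min_v\big\{f(w+v)+\gamma\|v\|^2\big\}=\sum_i\frac{\gamma\lambda_i}{\gamma+\lambda_i}e_i^2\le\frac{\gamma}{\gamma+\mu}f(w). \tag{2}$$

The inequality is an equality if $Ae=\mu e$. We denote the minimizing $v$ by $v_\gamma(w)$. Coordinatewise integration shows that for $S\sim\mathcal N(0,\tau^2I)$,

$$\mathbb E\exp\Big(-\frac{f(w+S)}{2\gamma\tau^2}\Big)=\exp\Big(-C(\gamma)-\frac{M_\gamma(w)}{2\gamma\tau^2}\Big). \tag{3}$$

**Definition 2.** We call $\gamma>0$ *admissible* if $C(\gamma)\le n/100$. An iteration has *radius* $\rho$ if it uses $\sigma=5\rho/\sqrt{nk}$, where $k=\lceil n/3\rceil$. With $x_+=\max\{x,0\}$, we also set

$$p_n=\max\Big\{\tfrac1{100},\ 1-e^{-(\sqrt n-4)_+^2/32}\Big\}.$$

**Theorem 3.** *Let $w^+$ result from one iteration of Algorithm 1 at a point $w$ with $f(w)>0$.*

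*(i) If $\gamma$ is admissible and the radius is $\rho>0$, then with probability at least $p_n$,*

$$f(w^+)\le\min_{\|v\|\le\rho}f(w+v)+\gamma\rho^2. \tag{4}$$

*In particular, the radius $\rho=\|v_\gamma(w)\|$ gives $f(w^+)\le M_\gamma(w)$ with this probability.*

*(ii) For all $\gamma,\sigma>0$ we have $\Pr\big(f(w^+)\le M_\gamma(w)\big)\le2^ne^{-C(\gamma)}$.*

*Proof.* (i) Put $b=n/100$ and $\tau^2=k\sigma^2$, so that $\rho^2=4b\tau^2$. Let $S\sim\mathcal N(0,\tau^2I)$ and $P=\Pr(\|S\|_A^2\le\gamma\rho^2)$. Evaluating (3) at a minimizer of $f$ gives

$$e^{-b}\le\mathbb E e^{-\|S\|_A^2/(2\gamma\tau^2)}\le P+(1-P)e^{-2b}.$$

Hence $P\ge e^{-b}/(1+e^{-b})\ge e^{-b}/2$.

Let $v$ attain the minimum in (4), and define

$$G=\{y:\ \|y\|_A^2\le\gamma\rho^2,\ \ \nabla f(w+v)^\top y\le0\}.$$

For $y\in G$,

$$f(w+v+y)=f(w+v)+\nabla f(w+v)^\top y+\|y\|_A^2\le f(w+v)+\gamma\rho^2.$$

So (4) holds whenever $R$ hits $v+G$.

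By symmetry, $\Pr(S\in G)\ge e^{-b}/4$. For $x,y\ge0$ we have $\varphi(x+y)\le\varphi(x)e^{-y^2/2}$, and hence $\Phi(-x-y)\le\Phi(-x)e^{-y^2/2}$. Since $\Phi(-0.7)<\frac14$, this yields $\Pr(S\in G)\ge\Phi(-0.7-\sqrt{2b})$.

By the Neyman–Pearson lemma, among sets of given Gaussian mass a half-space loses the most mass under a translation. Translating by $v$ therefore lowers the argument of $\Phi$ by at most $\|v\|/\tau\le2\sqrt b$. Thus

$$\Pr(S\in v+G)\ge\Phi(-h_n),\qquad h_n=0.7+0.342\sqrt n.$$

By Theorem 1, the event (4) has probability at least $\Pr(W_n\ge h_n)$. For $n\ge16$,

$$\omega_n-h_n\ge0.272\sqrt n-0.99\ge(\sqrt n-4)/4.$$

This gives the second term in $p_n$, which exceeds $1/100$ for $n\ge21$. For $n\le20$ we use that $W_n$ dominates a standard normal variable, so $\Pr(W_n\ge h_n)\ge\Phi(-2.23)>1/100$.

(ii) The string $z=0$ does not qualify, because $f(w)>M_\gamma(w)$. For $z\ne0$, the step $R^\top z$ is a centered isotropic Gaussian vector. Markov's inequality and (3) give $\Pr(f(w+R^\top z)\le M_\gamma(w))\le e^{-C(\gamma)}$, whatever its variance. A union bound completes the proof. $\blacksquare$

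The function $C$ decreases continuously from $\infty$ to $0$, so we can define $\gamma_-<\gamma_+$ by $C(\gamma_-)=n$ and $C(\gamma_+)=n/100$. An iteration of radius $\|v_{\gamma_+}(w)\|$ then satisfies

$$M_{\gamma_-}(w)<f(w^+)\le M_{\gamma_+}(w)$$

with probability $1-e^{-\Omega(n)}$, and no other step size escapes the lower bound. Iterating gives linear convergence.

**Theorem 4.** *Let $B\ge f(w_0)>0$. Algorithm 1 satisfies $f(w_t)\le Bq^t$ in each of the following settings.*

*(i) The parameter $\gamma$ is admissible, $q=\gamma/(\gamma+\mu)$, and iteration $j$ has radius $\rho_j=(1-q)\sqrt{Bq^j/\mu}$. The bound holds with probability at least $1-t(1-p_n)$.*

*(ii) We have $A\succ0$ and $n\ge Kd$, with $\eta,K,c$ as in Theorem 2, and*

$$q=\frac{(\det A)^{1/d}}{\mu}\,2^{-2(1-\eta)n/d}<1,\qquad\sigma_j^2=\frac{4Bq^j}{\mu nd}.$$

*The bound holds with probability at least $1-te^{-cn}$.*

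*Proof.* Suppose that $0<f(w_j)\le B_j:=Bq^j$. By (1), $\|e\|\le r:=\sqrt{B_j/\mu}$. It suffices to show that $f(w_{j+1})\le qB_j$ holds with conditional probability at least $p_n$ in case (i), and at least $1-e^{-cn}$ in case (ii).

(i) The vector $v=-(1-q)e$ has norm at most $\rho_j$. Since $\gamma/\mu=q/(1-q)$, the right side of (4) is at most

$$q^2B_j+\frac\gamma\mu(1-q)^2B_j=qB_j.$$

(ii) The ellipsoid $T=\{u:\|e+u\|_A^2\le qB_j\}$ lies in the centered ball of radius $2r=\sigma_j\sqrt{nd}$. The unit ball contains a cube of volume $(4/d)^{d/2}$, so

$$\operatorname{vol}T\ge\frac{(4q\mu r^2/d)^{d/2}}{\sqrt{\det A}}=(\sigma_j^2n)^{d/2}\,2^{-(1-\eta)n}.$$

Theorem 2 applies. $\blacksquare$

Both schedules are fixed in advance. Any positive lower bound on $\mu$ may replace $\mu$, and $B=\|\nabla\mathcal L(w_0)\|^2/(4\mu)$ is always valid. The failure probabilities are small once $n$ exceeds a suitable multiple of $\log t$. Section V removes this condition for the rate in (i), at the price of constants and a cap on the contraction per step.

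### A. Number of Qubits

It is noted in [5] that one qubit can represent any step if that step is placed in a row of $R$. This presupposes that the step is already known. If the location of the optimum is learned from the solver's answers, the product of qubits and iterations cannot be small. The argument is the standard counting bound, used for evolutionary algorithms by Teytaud and Gelly [14].

**Theorem 5.** *Fix $A\succ0$, $w_0$ and $B$, and draw the minimizer $w^*$ uniformly from $\{w:\|w-w_0\|_A^2\le B\}$. Suppose that $w_t$ is determined by $A$, $w_0$, $B$, a random seed independent of $w^*$, and $t$ answers of $m$ bits each. Then*

$$\Pr\big(f(w_t)\le\varepsilon B\big)\le2^{mt}\varepsilon^{d/2}.$$

*Proof.* Given the seed, $w_t$ takes at most $2^{mt}$ values. Each value is accurate only for minimizers in an ellipsoid of relative volume $\varepsilon^{d/2}$. $\blacksquare$

Success with probability $\frac12$ therefore requires $mt\ge\frac d2\log_2\frac1\varepsilon-1$. With $m=n$, this covers every way of choosing $R_t$ from $A$ and the earlier solutions, including fixed-point encodings.

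To compare, let $\eta<\frac12$ and suppose that $n\ge Kd$ and $2\eta n\ge d\log_2(\lambda_1/\mu)$. Then Theorem 4(ii) reaches $\varepsilon B$ after

$$\Big\lceil\frac1{1-2\eta}\cdot\frac d{2n}\log_2\frac1\varepsilon\Big\rceil$$

iterations. Since $\eta$ is arbitrary, independent Gaussian rows attain the optimal leading constant in this regime.

## IV. Application: Linear Regression

For data $X\in\mathbb R^{N\times d}$, the mean squared error is a quadratic with $A=X^\top X/N$. By Theorem 4(i), about $(1+\gamma/\mu)\ln\frac1\varepsilon$ iterations reduce the error bound by a factor $\varepsilon$. Any admissible $\gamma$ can be used, so no determinant has to be computed. We give three choices.

**Arbitrary data.** From $\ln(1+x)\le x$ we get $C(\gamma)\le\operatorname{tr}A/(2\gamma)$. Hence $\gamma=50\operatorname{tr}A/n$ is admissible, and it is computed in one pass over $X$. The iteration count is

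$$O\Big(\Big(1+\frac{\operatorname{tr}A}{n\mu}\Big)\log\frac1\varepsilon\Big).$$

**A few dominant directions.** For every $0\le r<d$,

$$C(\gamma)\le\frac r2\ln\Big(1+\frac{\lambda_1}\gamma\Big)+\frac1{2\gamma}\sum_{i>r}\lambda_i.$$

Suppose that $r$ eigenvalues equal $\kappa\ge1$ and the others equal $1$. If $100\,r\ln(1+\kappa)\le n\le d$, then $\gamma=100d/n$ makes both terms at most $n/200$. So $O(\frac dn\log\frac1\varepsilon)$ iterations suffice, which is optimal by Theorem 5. A trace bound, even after an $n$-fold speedup, grows like $r\kappa/n$, and here $\kappa$ may be exponential in $n/r$.

**Polynomial decay.** If $\lambda_i\le\lambda_1i^{-\beta}$ with $\beta>1$, then

$$C(\gamma)\le\frac12\int_0^\infty\ln\Big(1+\frac{\lambda_1}{\gamma x^\beta}\Big)dx=\frac{\pi}{2\sin(\pi/\beta)}\Big(\frac{\lambda_1}\gamma\Big)^{1/\beta}.$$

Thus some $\gamma=O_\beta(\lambda_1n^{-\beta})$ is admissible, and the iteration count is

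$$O_\beta\Big(\Big(1+\frac{\lambda_1}{n^\beta\mu}\Big)\log\frac1\varepsilon\Big).$$

The gain is superlinear in the number of qubits. It has the same order as the guarantee of [8] for minimizing over all $z\in\mathbb R^n$.

## V. Step Size Scheduling

The rule of [5] sets the sampling scale to the mean length of the steps in a window of fixed size $\ell$. With an exact solver and $f(w_0)>0$, it almost surely fails to converge.

To see this, note that at a nonoptimal point and a positive scale, all rows have positive inner product with the gradient with probability $2^{-n}$. By convexity, $z=0$ is then the only minimizer. Every block of $\ell$ iterations therefore consists of zero steps with conditional probability at least $2^{-n\ell}$. Almost surely such a block occurs after the initial window, and the scale stays zero from then on. The finitely many earlier Gaussian candidates almost surely miss the minimizers, which form a proper affine subspace. The wait may be very long, so this does not conflict with the experiments in [5].

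We use a sufficient decrease test instead, in the manner of probabilistic direct search [15], and analyze it by a drift argument of the kind used in [7]. We also allow for imperfect hardware.

**Definition 3.** For $\alpha,\nu\in(0,1]$, an *$(\alpha,\nu)$-solver* returns a string with $E_Q(z)\le\alpha\min E_Q$ with probability at least $\nu$, conditionally on everything that precedes the call.

As $\min E_Q\le0$, such a string realizes a fraction $\alpha$ of the best available decrease.

**Algorithm 2** (QCQO with a target decrease). Given $w_0$, an admissible $\gamma$, an $(\alpha,\nu)$-solver, $p=\nu p_n$ and any $\delta_0>0$, repeat for $t=0,1,\dots$:

1. Draw $R_t$ with radius $\rho_t=\sqrt{\delta_t/\gamma}$, and let $Q=Q(w_t,R_t)$.
2. Obtain $z_t$ from the solver. If $E_Q(z_t)>0$, replace $z_t$ by $0$.
3. Set $w_{t+1}=w_t+R_t^\top z_t$.
4. If $E_Q(z_t)\le-\alpha\delta_t$ (a *success*), set $\delta_{t+1}=2\delta_t$. Otherwise set $\delta_{t+1}=2^{-p/2}\delta_t$.

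The rule needs neither $\mu$ nor any information about the optimum.

**Theorem 6.** *Let $n\ge1$, $f(w_0)>0$, $\varepsilon\in(0,1)$ and $\theta=\mu/(\mu+\gamma)$. The first time $t_\varepsilon$ at which Algorithm 2 reaches $f(w_t)\le\varepsilon f(w_0)$ satisfies*

$$\mathbb E\,t_\varepsilon\le\frac2p\left(\frac{34}{\alpha}\Big(1+\frac\gamma\mu\Big)\ln\frac1\varepsilon+\Big|\log_2\frac{8\delta_0}{\theta f(w_0)}\Big|+2\right).$$

*In particular, $f(w_t)\to0$ almost surely.*

*Proof.* Write $f_t=f(w_t)$, and for $t<t_\varepsilon$ let $y_t=\log_2\frac{8\delta_t}{\theta f_t}$.

We first show that if $y_t\le1$, then iteration $t$ succeeds with conditional probability at least $p$. In this case $\delta_t\le\theta f_t/4$. Let $s=\min\{1,\rho_t\sqrt{\mu/f_t}\}$ and $v=-se$. By (1), $\|v\|\le\rho_t$. Using $\theta\le\min\{1,\mu/\gamma\}$, we find

$$f_t-f(w_t+v)=(2s-s^2)f_t\ge sf_t=\min\Big\{f_t,\sqrt{\delta_tf_t\mu/\gamma}\Big\}\ge2\delta_t.$$

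Since $\gamma\rho_t^2=\delta_t$, Theorem 3(i) gives $\min E_Q\le-\delta_t$ with probability at least $p_n$. The solver then produces a success with probability at least $\nu$.

Next, let $\hat y_t=y_t+1$ after a success and $\hat y_t=y_t-p/2$ otherwise. Let $I_t$ indicate a success with $y_t>-1$, and set

$$D_t=|\hat y_t|-|y_t|-2I_t.$$

After any success, $D_t\le-1$. After a failure, $D_t\le p/2$, and $D_t=-p/2$ if $y_t>1$. So whether $y_t\le1$ or $y_t>1$, the conditional expectation of $D_t$ is at most $-p/2$. For $t^*=\min\{t_\varepsilon,j\}$ with an integer $j\ge1$, this gives

$$\mathbb E\sum_{t<t^*}D_t\le-\frac p2\,\mathbb E\,t^*. \tag{5}$$

We now bound the same sum from below on every path. For $t\le t^*-2$ we have $y_{t+1}=\hat y_t+\log_2(f_t/f_{t+1})$. The loss is nonincreasing and $f_{t^*-1}>\varepsilon f_0$, so telescoping gives

$$\sum_{t<t^*}\big(|\hat y_t|-|y_t|\big)\ge-|y_0|-\log_2\frac1\varepsilon.$$

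If $I_t=1$, then $\delta_t>\theta f_t/16$, and hence $f_{t+1}\le(1-\alpha\theta/16)f_t$. Counting the last iteration separately,

$$\sum_{t<t^*}I_t\le1+\frac{16}{\alpha\theta}\ln\frac1\varepsilon.$$

Inserting both estimates in (5) yields $\frac p2\,\mathbb E\,t^*\le|y_0|+2+\frac{34}{\alpha\theta}\ln\frac1\varepsilon$. Letting $j\to\infty$ proves the bound. Every $t_\varepsilon$ is thus finite almost surely, and monotonicity of the loss gives convergence. $\blacksquare$

All three iteration counts of Section IV therefore hold in expectation for Algorithm 2, up to a logarithmic start-up term. An imperfect solver multiplies the bound by at most $1/(\alpha\nu)$. The algorithm reads $n+1$ bits per iteration, so Theorem 5 applies to it as well.

## VI. Conclusion

We have shown that one QCQO iteration is worth one proximal step, whose parameter is fixed by $\ln\det(I+A/\gamma)=\Theta(n)$. This gives linear convergence on every quadratic that has a minimizer, and the optimal exponent when qubits are plentiful. A sufficient decrease test keeps the convergence linear for any number of qubits and for imperfect solvers.

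The results are theoretical and count QUBO calls, so they do not assert a speedup over classical linear solvers. The explicit constants are not optimized and are weak for a few dozen qubits. For general spectra, our matching lower bound concerns a single iteration. Over many iterations we have proved optimality only in the many-qubit regime of Section III-A and when $n\le d$ and $\gamma/\mu=O(d/n)$.

It remains open whether some step size sequence can beat the rate of Theorem 4(i) by more than a constant factor in $n$. Another question is whether adapting the covariance of the rows from the solver's answers attains the bound of Theorem 5 for all spectra.

## References

[1] T. Kadowaki and H. Nishimori, "Quantum annealing in the transverse Ising model," *Phys. Rev. E* 58, 1998.

[2] P. Date, D. Arthur and L. Pusey-Nazzaro, "QUBO formulations for training machine learning models," *Sci. Rep.* 11, 2021.

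[3] S. Srivastava and V. Sundararaghavan, "Box algorithm for the solution of differential equations on a quantum annealer," *Phys. Rev. A* 99, 2019.

[4] E. R. Castro, E. O. Martins, R. S. Sarthour, A. M. Souza and I. S. Oliveira, "Improving the convergence of an iterative algorithm for solving arbitrary linear equation systems using classical or quantum binary optimization," arXiv:2309.09933.

[5] S. Mücke, T. Gerlach and N. Piatkowski, "Quadratic continuous quantum optimization," arXiv:2512.24759.

[6] S. U. Stich, C. L. Müller and B. Gärtner, "Variable metric random pursuit," *Math. Program.* 156, 2016.

[7] D. Morinaga, K. Fukuchi, J. Sakuma and Y. Akimoto, "Convergence rate of the (1+1)-evolution strategy with success-based step-size adaptation on convex quadratic functions," arXiv:2103.01578.

[8] M. Dereziński and E. Rebrova, "Sharp analysis of sketch-and-project methods via a connection to randomized singular value decomposition," arXiv:2208.09585.

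[9] L. Becchetti, A. da Cunha, A. Clementi, F. d'Amore, H. Lesfari, E. Natale and L. Trevisan, "On the multidimensional random subset sum problem," arXiv:2207.13944.

[10] G. S. Lueker, "Exponentially small bounds on the expected optimum of the partition and subset sum problems," *Random Struct. Algorithms* 12, 1998.

[11] P. Turner, R. Meka and P. Rigollet, "Balancing Gaussian vectors in high dimension," arXiv:1910.13972.

[12] A. Harbuzova, O. Ordentlich and Y. Polyanskiy, "Price of metric universality in vector quantization is at most 0.11 bit," arXiv:2602.05790.

[13] J. Neeman, "A multidimensional version of noise stability," *Electron. Commun. Probab.* 19, 2014. Theorem numbering follows arXiv:1307.8082.

[14] O. Teytaud and S. Gelly, "General lower bounds for evolutionary algorithms," *Parallel Problem Solving from Nature IX*, 2006.

[15] S. Gratton, C. W. Royer, L. N. Vicente and Z. Zhang, "Direct search based on probabilistic descent," *SIAM J. Optim.* 25, 2015.
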